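\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{{\bf E}}
\newcommand{\Pb}{{\bf P}}
\newcommand{\cP}{{\cal P}_{0,n}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\CA}{C^{FB,A.J}_{X^n\rightarrow Y^n}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Direct Derivation of the Sequential Optimality Conditions for Channels with Memory and Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the sequential necessary and sufficient conditions of Stavrou, Charalambous and Kourtellaris. These decide whether an input distribution maximizes the directed information $I(X^n\rightarrow Y^n)$ of a channel $\{P_{Y_t|Y_{t-M}^{t-1},X_t}:t=0,\ldots,n\}$, with or without an average transmission cost constraint.

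Sufficiency is a telescoping sum. Necessity follows by moving a small mass to one input symbol, at one time and in one state. Both rest on the nonnegativity of relative entropy, and the cost constraint adds a supporting line of a concave function of one variable. The proof uses no derivative, no Karush--Kuhn--Tucker theorem and no dynamic programming principle. The optimality of finite-memory inputs, which the original proof imports, is obtained along the way. We also make explicit two qualifications that the statement needs, and carry the argument over to abstract alphabets.
\end{abstract}

\begin{IEEEkeywords}
directed information, feedback capacity, channels with memory, sequential necessary and sufficient conditions, relative entropy.
\end{IEEEkeywords}

\tableofcontents

\section{Introduction}

On a channel with memory and feedback, each input has two tasks: to convey information now, and to steer the channel toward states from which more can be conveyed later. For memoryless channels only the first task is present, and the optimal input distributions are described by the conditions of Gallager \cite{gallager} and Jelinek \cite{jelinek}. Chen and Berger \cite{chen} studied channels whose state is the previous output. For any finite output memory, Stavrou, Charalambous and Kourtellaris \cite{sck} found the dynamic form of the Gallager--Jelinek conditions, in which a value function accounts for the second task.

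The derivation in \cite{sck} imports a theorem on the information structure of optimal inputs \cite{kc} and the convexity properties of directed information \cite{cs}. It then applies Lagrange duality, sets up a dynamic program, and differentiates the pay-off of each stage in order to apply the Karush--Kuhn--Tucker (KKT) theorem. A second derivation there passes through a variational equality. The dynamic programming route is also taken in \cite{kct}, and KKT conditions for a whole block of inputs appear in \cite{naiss,paw}.

In one direction a simpler method is known. Huleihel, Sabag, Aharoni and Permuter \cite{huleihel} bound feedback capacity by means of a test output distribution and a Bellman equation, and Varshney \cite[Theorem 1]{varshney} writes the gap in this bound as an exact identity. What has to be added is that every maximizer supplies such a certificate. We show that it does, by an argument as elementary as the bound itself.

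\subsection{Main Problem}

Fix a horizon $n$. The alphabets ${\cal X}_t,{\cal Y}_t$ are finite until Section~\ref{sec:abstract}. In the terminology of \cite{sck}, the channel and the cost are of class A if, for some integers $M,N\geq0$,
\begin{align*}
\Pb_{Y_t|Y^{t-1},X^t}=q_t(y_t|y_{t-M}^{t-1},x_t),\qquad
c_{0,n}(x^n,y^{n-1})=\sum_{t=0}^n\gamma_t(x_t,y_{t-N}^{t-1}),\quad\gamma_t\geq0 .
\end{align*}
Put $J=\max\{M,N\}$ and call $Z_t\triangleq Y_{t-J}^{t-1}\in\cZ_t$ the \emph{state}. We write $q_t(y|z,x)$ and $\gamma_t(x,z)$, and we denote by $zy$ the state that follows $z$ when the output is $y$. The initial state $Z_0$ has a fixed distribution $\mu$ and is counted as part of every $Y^{t-1}$.

Let $\cP$ be the set of all input distributions with feedback, $p=\{p_t(x_t|x^{t-1},y^{t-1})\}$. Their directed information \cite{massey} and expected cost are
\begin{align*}
I(p)\triangleq\sum_{t=0}^nI(X^t;Y_t|Y^{t-1}),\qquad
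\Gamma(p)\triangleq\sum_{t=0}^n\E^p\gamma_t(X_t,Z_t).
\end{align*}
An input distribution of the form $\pi=\{\pi_t(x|z)\}$ is called \emph{Markov}, and each $\pi_t(\cdot|z)$ is a \emph{row} of $\pi$. Under such a $\pi$, the conditional distribution of $Y_t$ given $Y^{t-1}$ is $\nu^\pi_t(\cdot|Z_t)$, where
\begin{align*}
\nu_t^\pi(y|z)\triangleq\sum_xq_t(y|z,x)\pi_t(x|z).
\end{align*}
The problem is to characterize the maximizers in
\begin{align}
\CA(\kappa)\triangleq\sup\big\{I(\pi):\ \pi\text{ Markov},\ \Gamma(\pi)\leq b\big\},\qquad b\triangleq(n+1)\kappa,\label{eq:problem}
\end{align}
and in the same problem without the constraint.

\subsection{Contributions and Main Results}

\subsubsection{Methodology}
Instead of solving a dynamic program, we let the candidate $\pi$ provide its own certificate, namely its output transition probabilities and its expected future pay-off. Three short arguments then suffice. Each has a classical source.
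\begin{itemize}
\item[(a)] \emph{Sufficiency.} Average the conditions under any competing input distribution and sum over time. This is the finite-horizon form of the argument of \cite{huleihel,varshney}, and it is not new.
\item[(b)] \emph{Necessity.} Mix one row of $\pi$ with a point mass. The mixing argument is known from the memoryless saddle point theorem; see Kemperman \cite{kemperman} and \cite[Ch.~5]{pw}. Changing one decision while keeping the continuation is the idea behind Howard's policy improvement \cite{howard}.
\item[(c)] \emph{The multiplier.} Average the state--input distributions of two inputs, in the manner of Derman and Strauch \cite{derman}. This step is needed only when there is a cost constraint.
\end{itemize}
Our contribution is to combine these into a complete proof that needs none of the machinery listed above.

\subsubsection{Sequential Conditions for Class A Channels}
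Define the sets of \emph{reachable} states by
\begin{align*}
\cR_0\triangleq\{z:\mu(z)>0\},\qquad
\cR_{t+1}\triangleq\{zy:\ z\in\cR_t,\ q_t(y|z,x)>0\text{ for some }x\}.
\end{align*}
They depend only on the channel and on $\mu$, and $Z_t\in\cR_t$ almost surely under every input distribution.

\begin{theorem}[Sequential conditions without transmission cost]\label{thm:intro}
A Markov input distribution $\pi$ maximizes $I$ if and only if there are real numbers $C_t(z)$, with $C_{n+1}\equiv0$, such that for $t=n,\ldots,0$, every $z\in\cR_t$ and every $x$,
\begin{align*}
\sum_y\Big(\log\frac{q_t(y|z,x)}{\nu_t^\pi(y|z)}+C_{t+1}(zy)\Big)q_t(y|z,x)\
\begin{cases}=C_t(z),&\text{if }\pi_t(x|z)>0,\\ \leq C_t(z),&\text{if }\pi_t(x|z)=0.\end{cases}
\end{align*}
The maximum may be taken either over Markov distributions or over $\cP$. Moreover, $C_t(z)$ is the largest directed information attainable during the times $t,\ldots,n$ from the state $z\in\cR_t$.
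\end{theorem}

This is \cite[Theorem I.1]{sck}, and it is the case $s=0$ of Theorem~\ref{thm:lagr} below. The version with transmission cost, \cite[Theorem III.4]{sck}, is Theorem~\ref{thm:cost}. In \cite{sck} the conditions are imposed at all states. That formulation characterizes optimality from every starting time and state, which we also prove, in Theorem~\ref{thm:lagr}(c).

Section~\ref{sec:prelim} contains two lemmas, and Section~\ref{sec:main} states the conditions. Section~\ref{sec:examples} shows by example that their qualifications are needed. Section~\ref{sec:abstract} treats abstract alphabets and unbounded memory. The theorems are proved in the appendices.

\section{Preliminaries: Relative Entropy and Mixtures of Input Distributions}\label{sec:prelim}

\subsection{Basic Notation}
Relative entropy is denoted by $D(\cdot\|\cdot)\in[0,\infty]$, and $0\cdot\infty=0$. Let $\{q_x\}$ be distributions on a common alphabet, let $a$ be a distribution of the index $x$, and put $\bar q=\sum_xa(x)q_x$. Splitting $\log(q_x/\nu)=\log(q_x/\bar q)+\log(\bar q/\nu)$ gives, for every distribution $\nu$, the well-known identity \cite{topsoe}
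\begin{align}
\sum_xa(x)D(q_x\|\nu)=\sum_xa(x)D(q_x\|\bar q)+D(\bar q\|\nu)\ \geq\ \sum_xa(x)D(q_x\|\bar q).\label{eq:gibbs}
\end{align}
For a Markov $\pi$, put
\begin{align*}
d_t^\pi(z,x)\triangleq D\big(q_t(\cdot|z,x)\,\|\,\nu_t^\pi(\cdot|z)\big).
\end{align*}
This is finite when $\pi_t(x|z)>0$, because $\nu_t^\pi(y|z)\geq\pi_t(x|z)q_t(y|z,x)$.

\subsection{An Upper Bound on Directed Information}

\begin{lemma}[Duality bound]\label{lem:dual}
For every $p\in\cP$ and every Markov $\pi$,
\begin{align*}
I(p)\leq\sum_{t=0}^n\E^pd_t^\pi(Z_t,X_t),\qquad\text{with equality if }p=\pi .
\end{align*}
\end{lemma}
\begin{proof}
Given $Y^{t-1}$, apply \eqref{eq:gibbs} with $a$ the conditional distribution of $X_t$, $q_x=q_t(\cdot|Z_t,x)$ and $\nu=\nu_t^\pi(\cdot|Z_t)$. Then $\bar q=\Pb^p_{Y_t|Y^{t-1}}$. Since $Y_t$ has distribution $q_t(\cdot|Z_t,X_t)$ given $(X^t,Y^{t-1})$, the right side of \eqref{eq:gibbs} has expectation $I(X^t;Y_t|Y^{t-1})$. If $p=\pi$, then $\bar q=\nu$.
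\end{proof}

\subsection{Mixtures}

\begin{lemma}[Markov mixture]\label{lem:mix}
For $p,p'\in\cP$ and $\lambda\in[0,1]$, there is a Markov $\pi$ such that
\begin{align*}
\Gamma(\pi)=\lambda\Gamma(p)+(1-\lambda)\Gamma(p'),\qquad I(\pi)\geq\lambda I(p)+(1-\lambda)I(p').
\end{align*}
\end{lemma}
\begin{proof}
Let $m_t=\lambda\Pb^p_{Z_t,X_t}+(1-\lambda)\Pb^{p'}_{Z_t,X_t}$, and let $\pi_t(x|z)$ be a conditional distribution of $x$ given $z$ under $m_t$. The distribution of $Z_{t+1}$ is obtained from that of $(Z_t,X_t)$ by a linear map which depends only on the channel. By induction on $t$, therefore, $(Z_t,X_t)$ has distribution $m_t$ under $\pi$. This gives the cost. By Lemma~\ref{lem:dual},
\[
I(\pi)=\lambda\sum_t\E^pd_t^\pi(Z_t,X_t)+(1-\lambda)\sum_t\E^{p'}d_t^\pi(Z_t,X_t)\geq\lambda I(p)+(1-\lambda)I(p').\qedhere
\]
\end{proof}

With $\lambda=1$, the lemma shows that the supremum \eqref{eq:problem} is unchanged when it is taken over $\cP$. This is the structural result that \cite{sck} takes from \cite{kc}.

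\section{Necessary and Sufficient Conditions for Class A Channels and Costs}\label{sec:main}

\subsection{Conditions for a Fixed Multiplier}

Fix $s\geq0$. For a Markov $\pi$ and a function $K$ of the next state, put
\begin{align*}
G_t^\pi(z,x;K)\triangleq d_t^\pi(z,x)-s\gamma_t(x,z)+\sum_yq_t(y|z,x)K(zy).
\end{align*}
The \emph{sequential conditions} at $(t,z)$, for real-valued $K_0,\ldots,K_n$ and $K_{n+1}\equiv0$, are
\begin{align}
G_t^\pi(z,x;K_{t+1})\leq K_t(z)\ \text{ for all }x,\qquad\text{with equality if }\pi_t(x|z)>0.\label{eq:cond}
\end{align}
The \emph{pay-off-to-go} of $\pi$ is defined at all states by $K^\pi_{n+1}\equiv0$ and
\begin{align}
K_t^\pi(z)\triangleq\sum_x\pi_t(x|z)\,G_t^\pi(z,x;K^\pi_{t+1}).\label{eq:togo}
\end{align}
It is finite. It equals the expected sum of the pay-offs $d_i^\pi(Z_i,X_i)-s\gamma_i(X_i,Z_i)$, $i=t,\ldots,n$, when the channel is started at time $t$ in state $z$. The \emph{value function} is $V_t(z)\triangleq\sup_\pi K_t^\pi(z)$. The value function $C_t$ of \cite{sck} is $V_t+s(n+1)\kappa$.

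\begin{theorem}[Sequential conditions for a fixed multiplier]\label{thm:lagr}
Let $s\geq0$ and let $\pi$ be Markov.

\noindent(a) The following are equivalent.
\begin{itemize}
\item[(i)] $\pi$ maximizes $I-s\Gamma$ over Markov distributions.
\item[(ii)] There are $K_0,\ldots,K_n$ such that \eqref{eq:cond} holds for all $t$ and all $z\in\cR_t$.
\item[(iii)] $\pi$ maximizes $I-s\Gamma$ over $\cP$.
\end{itemize}

\noindent(b) In (ii), necessarily $K_t=V_t$ on $\cR_t$.

\noindent(c) Conditions \eqref{eq:cond} can be met for all $t$ and all $z\in\cZ_t$ if and only if $K_t^\pi=V_t$ for all $t$, and then $K_t=V_t$. Every maximizer acquires this property after a suitable change of its rows at unreachable states.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:lagr}.
\end{proof}

\subsection{Conditions with Transmission Cost}

As in \cite{sck}, the constraint is assumed to have an interior point, that is, $\Gamma(\pi')<b$ for some Markov $\pi'$.

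\begin{theorem}[Sequential conditions with transmission cost]\label{thm:cost}
A Markov $\pi$ achieves $\CA(\kappa)$ if and only if there is an $s\geq0$ such that
\begin{align}
\Gamma(\pi)\leq b,\qquad s\big(b-\Gamma(\pi)\big)=0,\label{eq:slack}
\end{align}
and \eqref{eq:cond} holds, for some $K_0,\ldots,K_n$, at all $t$ and all $z\in\cR_t$. In that case $K_t=V_t$ on $\cR_t$, and $\pi$ is optimal among all $p\in\cP$ with $\Gamma(p)\leq b$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:cost}.
\end{proof}

\begin{remark}[Comments on Theorem~\ref{thm:cost}]\mbox{}
\begin{itemize}
\item[(a)] In \cite{sck}, $s$ is introduced as the Lagrange multiplier of the constraint. Condition \eqref{eq:slack} spells out what this requires.
\item[(b)] If all states are reachable, for instance if $\mu$ and the $q_t$ are strictly positive, then the conditions are imposed at every state, exactly as in \cite{sck}.
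\end{itemize}
\end{remark}

\section{Examples}\label{sec:examples}

Both examples have binary alphabets.

\subsection{An Unreachable State}
Let $n=M=1$, with no cost. Suppose that $Y_0=0$ whatever the input, and that $Y_1=X_1$. Any $\pi$ with $\pi_1(\cdot|0)$ uniform achieves the maximum $\log2$. If also $\pi_1(0|1)=1$, then $d_1^\pi(1,1)=\infty$, so \eqref{eq:cond} fails at $t=1$, $z=1$. For a fixed $\mu$, the conditions are therefore not necessary at unreachable states.

\subsection{The Noiseless Channel with Transmission Cost}
Let $n=J=0$, $Y_0=X_0$ and $\gamma_0(x)=x$. For $\kappa=1/2$, the input $\pi_0(1)=1/3$ is feasible and satisfies \eqref{eq:cond} with $s=\log2$ and $K_0=\log(3/2)$. Yet the uniform input is feasible and better, so \eqref{eq:slack} cannot be omitted. For $\kappa=0$, the only feasible input is $\pi_0(0)=1$, and it violates \eqref{eq:cond} for every $s$. So the interior point is needed as well.

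\section{Generalizations to Abstract Alphabets and Unbounded Memory}\label{sec:abstract}

\subsection{Abstract Alphabets}
Let the alphabets be complete separable metric spaces, and let all kernels and costs be Borel, with $\gamma_t$ finite. Sums become integrals, and only input distributions of finite expected cost are admitted. Let $B_t(z)$ be the expected cost of the candidate $\pi$ from time $t$ on, starting in state $z$. We assume the following.
\begin{itemize}
\item[(H1)] $\CA(\kappa)<\infty$, and the constraint has an interior point.
\item[(H2)] $B_t(z)<\infty$ and $\int B_{t+1}(zy)\,q_t(dy|z,x)<\infty$ for all $t,z,x$.
\end{itemize}
Condition (H2) is automatic for bounded costs. The unconstrained problem is the case $\gamma_t\equiv0$, $\kappa>0$, in which only finiteness of the supremum is assumed.

\begin{theorem}[Sequential conditions on abstract spaces]\label{thm:abstract}
Under (H1) and (H2), a Markov $\pi$ achieves $\CA(\kappa)$ if and only if there are an $s\geq0$ satisfying \eqref{eq:slack} and Borel functions $K_t:\cZ_t\to(-\infty,\infty]$, $K_{n+1}\equiv0$, with the following properties.
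\begin{itemize}
\item[(a)] The negative part of $y\mapsto K_{t+1}(zy)$ is integrable under every $q_t(\cdot|z,x)$.
\item[(b)] For each $t$ and $\Pb^\pi_{Z_t}$-almost every $z$, we have $G_t^\pi(z,x;K_{t+1})\leq K_t(z)<\infty$ for all $x$, and the first inequality is an equality for $\pi_t(\cdot|z)$-almost every $x$.
\end{itemize}
In that case $K_t=V_t$ almost everywhere, and $\pi$ is optimal among all $p\in\cP$ with $\Gamma(p)\leq b$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:abstract}.
\end{proof}

The corresponding extension in \cite[Theorem V.1]{sck} assumes continuity of directed information and G\^ateaux differentiability. We use neither. We use (H2) instead, and do not claim that it follows from those assumptions.

\subsection{Channels and Costs of Class B}
In class B, $q_t$ or $\gamma_t$ may depend on all past outputs. The proofs use only two properties of the state: $Z_{t+1}$ is a function of $(Z_t,Y_t)$, and $q_t,\gamma_t$ depend on the past through $Z_t$. All the results therefore hold for class B, with $Z_t=Y^{t-1}$.

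\section{Conclusions and Future Directions}

The sequential conditions of \cite{sck} follow from inequality \eqref{eq:gibbs}, applied to a competing input distribution for sufficiency and to a single perturbed row for necessity. The second step uses the fact that changing one row leaves all future pay-off functions unchanged. This can fail when the channel depends on past inputs, which the receiver does not observe. It would be interesting to find an equally direct argument for such channels.

\appendices

\section{Proofs of Section~\ref{sec:main}}

\subsection{Proof of Theorem~\ref{thm:lagr}}\label{app:lagr}

\noindent(a) Clearly (iii) implies (i).

\smallskip
\noindent\emph{(ii) implies (iii).} Let $p\in\cP$. Evaluate \eqref{eq:cond} at $(Z_t,X_t)$ and take expectations:
\begin{align}
\E^p\big[d_t^\pi(Z_t,X_t)-s\gamma_t(X_t,Z_t)\big]+\E^pK_{t+1}(Z_{t+1})\leq\E^pK_t(Z_t),\label{eq:step}
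\end{align}
with equality if $p=\pi$. Summing over $t$ and using Lemma~\ref{lem:dual} gives
\begin{align}
I(p)-s\Gamma(p)\leq\sum_z\mu(z)K_0(z)=I(\pi)-s\Gamma(\pi).\label{eq:tele}
\end{align}

\noindent\emph{(i) implies (ii).} Take $K_t=K_t^\pi$. Fix a time $t$, a state $z$ with $\Pb^\pi(Z_t=z)>0$, and an input $x$. For $0<\eps<1$, let $\pi^\eps$ be $\pi$ with the single row $\pi_t(\cdot|z)$ replaced by $(1-\eps)\pi_t(\cdot|z)+\eps\delta_x$.

The total pay-off $I(\pi)-s\Gamma(\pi)$ is the expected pay-off before time $t$ plus $\E^\pi K_t^\pi(Z_t)$. The replacement does not affect the pay-off before time $t$, the distribution of $Z_t$, the function $K^\pi_{t+1}$, or $K^\pi_t$ at states other than $z$. Hence (i) gives
\begin{align}
K_t^{\pi^\eps}(z)\leq K_t(z).\label{eq:noimp}
\end{align}
Write $g(\cdot)=G_t^\pi(z,\cdot\,;K_{t+1})$ and $g_\eps(\cdot)=G_t^{\pi^\eps}(z,\cdot\,;K_{t+1})$. These differ only in that $\nu_t^\pi(\cdot|z)$ is replaced by $(1-\eps)\nu_t^\pi(\cdot|z)+\eps q_t(\cdot|z,x)$. By \eqref{eq:gibbs}, the $\pi_t(\cdot|z)$-average of $g_\eps$ is at least that of $g$, which is $K_t(z)$. So
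\begin{align}
K_t^{\pi^\eps}(z)=(1-\eps)\sum_{x'}\pi_t(x'|z)g_\eps(x')+\eps g_\eps(x)\ \geq\ (1-\eps)K_t(z)+\eps g_\eps(x).\label{eq:key}
\end{align}
Together, \eqref{eq:noimp} and \eqref{eq:key} give $g_\eps(x)\leq K_t(z)$. As $\eps\downarrow0$, $g_\eps(x)\to g(x)$ in $(-\infty,\infty]$. Thus $g(x)\leq K_t(z)$ for every $x$. Since $K_t(z)$ is the $\pi_t(\cdot|z)$-average of $g$, equality holds whenever $\pi_t(x|z)>0$. This is \eqref{eq:cond} at $(t,z)$.

In particular, $d_t^\pi(z,x)<\infty$ for every $x$, so $\nu_t^\pi(y|z)>0$ whenever $q_t(y|z,x)>0$ for some $x$. By induction on $t$, every state in $\cR_t$ has positive probability under $\pi$. This proves (ii).

\smallskip
\noindent(b) Start the channel at time $t$ in a state $z\in\cR_t$. Only reachable states occur afterwards, and \eqref{eq:tele} for this shorter problem says that $K_t^{\pi'}(z)\leq K_t(z)=K_t^\pi(z)$ for every Markov $\pi'$.

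\smallskip
\noindent(c) If \eqref{eq:cond} holds at all states, the argument of (b) gives $K_t=K^\pi_t=V_t$ everywhere. Conversely, if $K_t^\pi=V_t$ for all $t$, then \eqref{eq:noimp} holds at all states, and this is all that was used to derive \eqref{eq:cond}.

Finally, let $\pi$ be a maximizer. For $t=n,\ldots,0$ and $z\notin\cR_t$, replace $\pi_t(\cdot|z)$ by a row that maximizes \eqref{eq:togo}. Such a row exists, since \eqref{eq:togo} is a mutual information plus a linear term, and hence is continuous in the row. Nothing changes at reachable states, and \eqref{eq:noimp} now holds at all states.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:cost}}\label{app:cost}

\noindent\emph{Sufficiency.} If $p\in\cP$ and $\Gamma(p)\leq b$, then \eqref{eq:tele} and \eqref{eq:slack} give
\[
I(p)\leq I(\pi)+s\big(\Gamma(p)-b\big)\leq I(\pi).
\]
The identity $K_t=V_t$ is Theorem~\ref{thm:lagr}(b).

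\smallskip
\noindent\emph{Necessity.} Let $F(c)=\sup\{I(\pi'):\pi'\text{ Markov},\ \Gamma(\pi')\leq c\}$, on the half-line where this set is nonempty. The function $F$ is finite and nondecreasing, and it is concave by Lemma~\ref{lem:mix}. At the interior point $b$ it therefore has a supporting line, of some slope $s\geq0$. If $\pi$ achieves $F(b)$, then for every Markov $\pi'$,
\[
I(\pi')\leq F\big(\Gamma(\pi')\big)\leq I(\pi)+s\big(\Gamma(\pi')-b\big).
\]
Taking $\pi'=\pi$ gives \eqref{eq:slack}. The display then says that $\pi$ maximizes $I-s\Gamma$ over Markov distributions, and Theorem~\ref{thm:lagr}(a) applies.\hfill$\square$

\section{Proof of Theorem~\ref{thm:abstract}}\label{app:abstract}

We use two standard facts about complete separable metric spaces.
\begin{itemize}
\item[(F1)] Relative entropy is jointly lower semicontinuous under weak convergence, hence Borel, and \eqref{eq:gibbs} holds in $[0,\infty]$ with integrals in place of sums \cite[Ch.~4]{pw}.
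\item[(F2)] Let $S\subset\cZ\times{\cal X}$ be Borel, and let $P$ be a probability measure on $\cZ$. Then the projection of $S$ to $\cZ$ is measurable for the completion of $P$, and there is a Borel map $\xi$ with $(z,\xi(z))\in S$ for $P$-almost every $z$ in the projection. This is the Jankov--von Neumann theorem \cite[Ch.~7]{bs}.
\end{itemize}
By (F1), Lemmas~\ref{lem:dual} and \ref{lem:mix} hold with the same proofs, using regular conditional distributions. In Appendix~\ref{app:cost}, $F$ is still finite, because it is nonnegative, concave, and finite at the interior point $b$. So only the two implications in Appendix~\ref{app:lagr}(a) need attention.

\smallskip
\noindent\emph{Sufficiency.} By (a) and (b), for $\Pb^\pi_{Z_t}$-almost every $z$ and all $x$ we have $d_t^\pi(z,x)<\infty$, hence $q_t(\cdot|z,x)\ll\nu_t^\pi(\cdot|z)$. By induction on $t$, $\Pb^p_{Z_t}\ll\Pb^\pi_{Z_t}$ for every $p$. Thus the inequality in (b) holds $\Pb^p$-almost surely.

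If $\Gamma(p)<\infty$, backward induction in this inequality shows that the negative part of each $K_t(Z_t)$ is $\Pb^p$-integrable. Hence \eqref{eq:step} holds in $(-\infty,\infty]$, with equality for $p=\pi$. Chaining these inequalities gives \eqref{eq:tele}.

For almost every $z$, property (b) holds at $(t,z)$ and almost surely along the paths of $\pi$ started there. The same argument, started at $(t,z)$, gives $K_t(z)=V_t(z)$.

\smallskip
\noindent\emph{Necessity.} By Appendix~\ref{app:cost}, $\pi$ maximizes $I-s\Gamma$ for some $s$ satisfying \eqref{eq:slack}. Take $K_t=K_t^\pi$. Since $K_t\geq-sB_t$, (H2) gives (a) and makes \eqref{eq:togo} and \eqref{eq:key} valid in $(-\infty,\infty]$. Also, $K_t$ is finite almost everywhere, because $I(\pi)<\infty$.

Fix $t$, and let $K_t^{\eps,x}(z)$ denote the left side of \eqref{eq:key}. If $G_t^\pi(z,x;K_{t+1})>K_t(z)$, then lower semicontinuity and \eqref{eq:key} give $K_t^{\eps,x}(z)>K_t(z)$ for all small $\eps$. Every such pair $(z,x)$ therefore lies in one of the Borel sets
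\[
S_m=\Big\{(z,x):\ K_t^{1/m,x}(z)>K_t(z),\ \ \gamma_t(x,z)+\int B_{t+1}(zy)\,q_t(dy|z,x)\leq m\Big\},\qquad m\geq2 .
\]
Suppose that the projection of some $S_m$ has positive $\Pb^\pi_{Z_t}$-probability. By (F2), there are a Borel set $A$ of positive probability and a Borel map $\xi$ with $(z,\xi(z))\in S_m$ for all $z\in A$. Perturb the row of every $z\in A$, with $x=\xi(z)$ and $\eps=1/m$. The cost rises by at most $1$, so it stays finite, while $I-s\Gamma$ strictly increases. This contradicts optimality.

Hence all the projections are null, which gives the inequality in (b). Equality for $\pi_t(\cdot|z)$-almost every $x$ follows from \eqref{eq:togo}.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{gallager} R.~G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.

\bibitem{jelinek} F.~Jelinek, \emph{Probabilistic Information Theory}. McGraw-Hill, 1968.

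\bibitem{chen} J.~Chen and T.~Berger, ``The capacity of finite-state Markov channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~3, 2005.

\bibitem{sck} P.~A. Stavrou, C.~D. Charalambous, and C.~K. Kourtellaris, ``Sequential necessary and sufficient conditions for capacity achieving distributions of channels with memory and feedback,'' arXiv:1604.02742, 2016.

\bibitem{kc} C.~K. Kourtellaris and C.~D. Charalambous, ``Information structures for feedback capacity of channels with memory and transmission cost: Stochastic optimal control \& variational equalities---Part I,'' arXiv:1512.04514, 2015.

\bibitem{cs} C.~D. Charalambous and P.~A. Stavrou, ``Directed information on abstract spaces: Properties and variational equalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~11, 2016.

\bibitem{kct} C.~K. Kourtellaris, C.~D. Charalambous, and I.~Tzortzis, ``Single letter expression of capacity for a class of channels with memory,'' arXiv:1701.01007, 2017.

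\bibitem{naiss} I.~Naiss and H.~H. Permuter, ``Extension of the Blahut--Arimoto algorithm for maximizing directed information,'' arXiv:1012.5071, 2010.

\bibitem{paw} H.~H. Permuter, H.~Asnani, and T.~Weissman, ``Capacity of a POST channel with and without feedback,'' arXiv:1309.5440, 2013.

\bibitem{huleihel} B.~Huleihel, O.~Sabag, Z.~Aharoni, and H.~H. Permuter, ``The duality upper bound for finite-state channels with feedback,'' arXiv:2401.05102, 2024.

\bibitem{varshney} L.~R. Varshney, ``Inverse design of finite-state channels by dynamic measure matching,'' arXiv:2611.02400, 2026.

\bibitem{massey} J.~L. Massey, ``Causality, feedback and directed information,'' in \emph{Proc. Int. Symp. Inf. Theory Appl.}, 1990.

\bibitem{kemperman} J.~H.~B. Kemperman, ``On the Shannon capacity of an arbitrary channel,'' \emph{Indag. Math.}, pp.~101--115, 1974.

\bibitem{pw} Y.~Polyanskiy and Y.~Wu, \emph{Information Theory: From Coding to Learning}. Cambridge University Press, 2025.

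\bibitem{howard} R.~A. Howard, \emph{Dynamic Programming and Markov Processes}. MIT Press, 1960.

\bibitem{derman} C.~Derman and R.~E. Strauch, ``A note on memoryless rules for controlling sequential control processes,'' \emph{Ann. Math. Statist.}, vol.~37, no.~1, pp.~276--278, 1966.

\bibitem{topsoe} F.~Tops{\o}e, ``An information theoretical identity and a problem involving capacity,'' \emph{Studia Sci. Math. Hungar.}, vol.~2, pp.~291--292, 1967.

\bibitem{bs} D.~P. Bertsekas and S.~E. Shreve, \emph{Stochastic Optimal Control: The Discrete-Time Case}. Academic Press, 1978.

\end{thebibliography}

\end{document}
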